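\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\sharpp}{\sharp\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On the complexity of recognizing\\ chromatic polynomials and face numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1968 Read asked which polynomials are chromatic polynomials of graphs.
The same question is a classical one for the $f$-vectors of pure simplicial
complexes and for pure $O$-sequences. We study these three questions as
decision problems.

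We prove that none of them belongs to the polynomial hierarchy unless the
hierarchy collapses. Under this assumption, none of the three families has a
characterization that can be tested efficiently, even with the help of a short
certificate. For chromatic polynomials the statement is an equivalence: the
problem lies in $\Sigma_k^p$ if and only if $\NP^{\sharpp}=\Sigma_k^p$.
The other two problems are also shown to be $\NP$-hard.
The proofs adapt the private variables with which Garcia-Marco, Koiran, Pecatte
and Thomass\'e established the $\sharpp$-hardness of the dimension of partial
derivatives.
\end{abstract}

\section{Introduction}

For some families of combinatorial objects, the possible counting sequences are
completely known. The standard example is the Kruskal--Katona theorem, which
describes the $f$-vectors of simplicial complexes by inequalities that can be
checked in polynomial time (see \cite{Ziegler}).
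No such theorem is known for the polynomial $P(G;q)$ that counts the proper
$q$-colourings of a graph $G$. Finding a necessary and sufficient condition for
a polynomial to be of this form is one of the unsolved problems in Read's
survey~\cite{Read}, and it is the subject of a paper by Wilf~\cite{Wilf}.
Many necessary conditions have been found, such as the log-concavity of the
coefficients~\cite{Huh}. There is also a large literature on graphs that are
determined by their chromatic polynomial (see the book by Dong, Koh and
Teo~\cite{DKT}). The cycle of length $\ell$ is a simple example. Its polynomial
\begin{equation}\label{cycle}
(q-1)^\ell+(-1)^\ell(q-1)
\end{equation}
agrees with $(q-1)^\ell$ in all degrees above 1, and this reveals that the
graph has no shorter cycle.

The situation is similar for \emph{pure} simplicial complexes, those whose
facets all have the same size, and for their algebraic counterpart.
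Given monomials of degree $d$, let $h_k$ be the dimension of the space spanned
by their partial derivatives of order $d-k$. Equivalently, $h_k$ counts the
monomials of degree $k$ that divide at least one of them. Following
Stanley~\cite{Stanley}, one calls $(h_0,\ldots,h_d)$ a \emph{pure
$O$-sequence}. Squarefree monomials give the $f$-vectors of pure complexes.
Both families have been described for $d=3$~\cite{CKK}. A general description is
thought to be out of reach, in part because it would decide the existence of
projective planes and other designs~\cite{Ziegler,BMMNZ,PZ}.

Complexity theory can turn such an opinion into a theorem. Chan and
Pak~\cite{CP} did this for the equality cases of the Alexandrov--Fenchel
inequality, by proving that they are not in the polynomial hierarchy $\PH$
unless it collapses. Nevo~\cite{Nevo1,Nevo2} has studied the recognition of
$f$-vectors of polytopes and spheres from a computational point of view.
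It is not enough for this purpose to know that an invariant is hard to
\emph{compute}. The $f$-vector of a complex given by its facets is
$\sharpp$-hard to compute~\cite[Problem~32]{KP}, and yet $f$-vectors of
complexes are easy to \emph{recognize}.

\subsection*{Our contributions}

We prove in Section~\ref{chromsec} that the set of chromatic polynomials lies in
the level $\Sigma_k^p$ of the hierarchy if and only if
$\NP^{\sharpp}=\Sigma_k^p$, and that the same is true of Tutte polynomials.
Unless $\PH$ collapses, Read's question therefore has no answer that can be
tested in polynomial time, even if we allow a bounded number of quantifiers over
objects of polynomial size.
In Section~\ref{tagsec} we prove that pure $f$-vectors and pure $O$-sequences
are not in $\PH$ unless it collapses, and that they are $\NP$-hard to recognize.
To our knowledge, these are the first hardness results for these problems.

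The method comes from the paper of Garcia-Marco, Koiran, Pecatte and
Thomass\'e~\cite{GKPT}. They attach a private variable $Y_i$ to each facet $m_i$
of a pure complex. In the polynomial $\sum_i Y_im_i$ the derivatives associated
with different faces cannot cancel, and so the dimension of the space of
derivatives yields the number of independent sets of a graph.
We also attach private elements, or \emph{tags}, but we attach many of them.
Their first role is again to prevent cancellations. Their second role is to
give names: each piece of the construction receives a different number of tags,
and can be recognized from the exponents that it produces.
As a result, some easily computed coefficients of the counting polynomial
describe the whole input graph, and they force \emph{every} object that has
these coefficients to have the same polynomial. A nondeterministic machine can
then guess the remaining coefficients, which are $\sharpp$-hard to compute, and
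have its guess confirmed by a recognition oracle.

For chromatic polynomials the tags are long paths, and we start the analysis
from terms of lowest degree, in the spirit of the extremal monomial bound
of~\cite{GKPT}. Several other ingredients are classical.
The expansion that we use goes back to Nagle~\cite{Nagle}, and Read and
Whitehead~\cite{RW} developed it for subdivided graphs. That the chromatic
polynomial counts the short cycles of a graph is well known, and underlies
uniqueness results such as Loerinc's for theta graphs~\cite{Loerinc}
(see~\cite{DKT}). Subdivision is a standard tool in hardness proofs for the Tutte
polynomial~\cite{JVW}, and our passage from independent sets to 3-colourings is
Linial's~\cite{Linial}. The new ingredient is a uniqueness theorem for a family
of graphs that is rich enough to encode a $\sharpp$-complete problem.

\subsection*{Organization of the paper}

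Section~\ref{elemsec} contains the complexity-theoretic lemma common to all our
results, and some facts on chromatic polynomials.
Section~\ref{tagsec} presents the tagging method for pure complexes, where it is
simplest. Section~\ref{chromsec} deals with chromatic polynomials; it does not
depend on Section~\ref{tagsec}.

\subsection*{Open problems}

\begin{enumerate}
\item Our reduction to the recognition of chromatic polynomials is
nondeterministic. Is this problem also $\NP$-hard under deterministic
reductions?
\item Do similar results hold for the $f$-vectors of flag complexes, or for the
Hilbert functions of Gorenstein algebras, that is, for the dimensions of the
spaces of derivatives of a single form?
\item Our pure complexes have few facets. When the number of facets is written
in binary, the obvious upper bound for recognizing pure $f$-vectors is
$\mathsf{NEXP}$. Is it tight?
\end{enumerate}

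\section{Elementary facts}\label{elemsec}

Polynomials and sequences are given by the list of all their entries, written
in binary. Graphs are simple unless stated otherwise. We write $\Ind(H)$ for
the number of independent sets of a graph $H$. Computing it is
$\sharpp$-complete under Turing reductions, even for bipartite
graphs~\cite{PB}.

Let us say that a language $\cL$ \emph{certifies independent sets} if there is a
nondeterministic polynomial-time procedure with the following properties. Its
input is a bipartite graph $H$, and each computation either aborts or outputs a
word $u$ and an integer $I$. At least one computation outputs a word $u\in\cL$,
and every such computation has $I=\Ind(H)$.

\begin{lemma}\label{collapse}
If $\cL$ certifies independent sets and $\cL\in\Sigma_k^p$ for some $k\geq1$,
then $\NP^{\sharpp}=\PH=\Sigma_k^p$.
\end{lemma}
\begin{proof}
A language in $\NP^{\sharpp}$ is accepted by a nondeterministic polynomial-time
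machine with an oracle for $\Ind$ on bipartite graphs. Replace each oracle call
by a run of the procedure, and accept only if the machine accepts and all the
words $u$ are in $\cL$. The accepted language is unchanged. It is in
$\Sigma_k^p$, since this class is closed under existential quantification and
under conjunctions of polynomial length. Finally,
$\Sigma_k^p\subseteq\PH\subseteq\NP^{\sharpp}$ by Toda's theorem~\cite{Toda}.
\end{proof}

To give names to $m$ objects we use the integers
\begin{equation}\label{sidon}
\sigma_i=i+3mi^2\qquad(1\leq i\leq m).
\end{equation}
They are increasing and at most $4m^3$. The sums $\sigma_i+\sigma_j$ with $i<j$
are distinct, because division by $3m$ recovers $i+j$ and $i^2+j^2$.

We identify subgraphs with sets of edges. For such a set $Y$, let $r(Y)$ be the
size of a largest forest in $Y$. Then $\nu(Y)=|Y|-r(Y)$ is the dimension of the
cycle space of $Y$ over $\mathbb{F}_2$. The \emph{flow polynomial} of $Y$ is
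$$F(Y;q)=\sum_{X\subseteq Y}(-1)^{|Y\setminus X|}q^{\nu(X)}.$$
We use the following standard properties. The polynomial $F(Y;q)$ is zero if $Y$
has a bridge, and is otherwise monic of degree $\nu(Y)$. It is unchanged when an
edge is subdivided. It equals $q-1$ for a cycle, and $(q-1)^2$ for two
edge-disjoint cycles with at most one common vertex. It equals $(q-1)(q-2)$ for
a \emph{theta}, that is, a union of three internally disjoint paths with the
same two ends.

For a graph $G$ with $n$ vertices and $e$ edges we set
\begin{equation}\label{defQ}
Q_G(z)=\sum_{Y\subseteq E(G)}z^{|Y|}\,F(Y;1-1/z).
\end{equation}
Only bridgeless sets contribute. The contribution of $Y$ is a polynomial whose
exponents lie between $r(Y)$ and $|Y|$, and a cycle of length $\ell$ contributes
exactly $-z^{\ell-1}$. Note that $Q_G$ depends only on the cycle matroid of $G$.
The next identity generalizes~(\ref{cycle}).

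\begin{lemma}\label{nagle}
$P(G;q)=q^{n-e}(q-1)^e\,Q_G\big(1/(1-q)\big)$.
\end{lemma}
\begin{proof}
Let $q\geq2$ be an integer and $z=1/(1-q)$. Colour the vertices uniformly at
random, and let $\delta_\epsilon\in\{0,1\}$ indicate that the edge $\epsilon$ is
monochromatic. Then
$$1-\delta_\epsilon=\frac{q-1}{q}\big(1+z(q\delta_\epsilon-1)\big).$$
Multiply over all edges and expand. Since $\prod_{\epsilon\in X}\delta_\epsilon$
has mean $q^{-r(X)}$, the product $\prod_{\epsilon\in Y}(q\delta_\epsilon-1)$ has
mean $F(Y;q)$.
\end{proof}

We also recall that $P(G;q)=q^n-eq^{n-1}+\cdots$, and that the multiplicity of
the root 0 is the number of connected components. For a connected graph with at
least one edge, the multiplicity of the root 1 is the number of
blocks~\cite{WZ,DKT}.

\section{The tagging method}\label{tagsec}

The \emph{face polynomial} of a simplicial complex $\Delta$ is
$f_\Delta(x)=\sum_{\sigma\in\Delta}x^{|\sigma|}$, where the empty face is
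included. Its coefficients form the $f$-vector of $\Delta$.

\begin{theorem}\label{pure}
Given integers $(h_0,\ldots,h_d)$, it is $\NP$-hard to decide whether they form
the $f$-vector of a pure simplicial complex. If this problem is in $\Sigma_k^p$
for some $k\geq1$, then $\NP^{\sharpp}=\PH=\Sigma_k^p$.

The same statements hold for pure $O$-sequences. All of them remain true for
inputs with $h_d\leq d$.
\end{theorem}

On inputs with $h_d\leq d$ both problems are in $\NP^{\sharpp}$, since one can
guess the $h_d$ monomials and count their divisors with the oracle. For these
inputs the converse of the second statement therefore holds too.

Let $F_1,\ldots,F_m$ be finite sets and $\Delta$ the complex that they generate.
For a proper subset $U$ of $[m]=\{1,\ldots,m\}$, put
$s(U)=|\bigcap_{i\notin U}F_i|$. By inclusion-exclusion,
\begin{equation}\label{incl}
f_\Delta(x)=\sum_{U\subsetneq[m]}(-1)^{m-1-|U|}(1+x)^{s(U)}.
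\end{equation}
Let $y_M$ be the number of vertices that belong to exactly those $F_i$ with
$i\notin M$. Then
\begin{equation}\label{venn}
s(U)=\sum_{M\subseteq U}y_M,
\end{equation}
and any nonnegative integers $(y_M)_{M\subsetneq[m]}$ arise from some family of
sets. The \emph{profile} of the family is the list $(\cS_0,\ldots,\cS_{m-1})$,
where $\cS_k$ is the multiset of the values $s(U)$ with $|U|=k$.
In general, cancellations in~(\ref{incl}) hide the profile.

\begin{example}
A path and a star with three edges both have face polynomial $1+4x+3x^2$.
We have $\cS_0=\{0\}$ and $\cS_1=\{0,1,1\}$ for the path, but $\cS_0=\{1\}$ and
$\cS_1=\{1,1,1\}$ for the star.
\end{example}

Our tags are the vertices counted by $y_{\{i\}}$, which are missed by $F_i$
alone. If every $F_i$ has many tags, the multisets $\cS_k$ are pushed apart.
We call \emph{separated profile} any list $\cS=(\cS_0,\ldots,\cS_{m-1})$ of
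multisets of nonnegative integers such that $|\cS_k|=\binom mk$, all elements of
$\cS_{m-1}$ are equal to some integer $d$, and
$\max\cS_k+2\leq\min\cS_{k+1}$ for all $k<m-1$. To such a list we associate
$$\Phi_\cS(x)=\sum_{k=0}^{m-1}(-1)^{m-1-k}\sum_{s\in\cS_k}(1+x)^s
=mx^d+md\,x^{d-1}+\cdots.$$
Each multiset is stored as a table of multiplicities, so $\Phi_\cS$ can be
computed in time polynomial in $m$ and $d$.

\begin{lemma}\label{profile}
For a separated profile $\cS$, the following are equivalent.
\begin{itemize}
\item[(i)] Some family of $m$ sets has profile $\cS$.
\item[(ii)] $\Phi_\cS$ is the face polynomial of a pure complex.
\item[(iii)] The coefficients of $\Phi_\cS$ form a pure $O$-sequence.
\end{itemize}
\end{lemma}
\begin{proof}
The sets in (i) all have size $d$, so (i) implies (ii) by~(\ref{incl}).
Clearly (ii) implies (iii).

Assume (iii). There are then $m$ monomials of degree $d$ with a total of $md$
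divisors of degree $d-1$. A monomial has as many such divisors as it has
distinct variables, so all $m$ monomials are squarefree. Their supports
$F_1,\ldots,F_m$ generate a complex with face polynomial $\Phi_\cS$.

In the basis of the powers of $1+x$, the absolute values of the coefficients of
$\Phi_\cS$ add up to $2^m-1$. This is the number of terms in~(\ref{incl}), so no
cancellation occurs there. Hence the values $s(U)$ are the elements of the
multisets $\cS_j$, with the same multiplicities. Moreover, the index $j(U)$
defined by $s(U)\in\cS_{j(U)}$ has the same parity as $|U|$.
If $U'$ is obtained from $U$ by adding one element, then $s(U)\leq s(U')$ and
the parity changes, so $j(U)<j(U')$. Every $U$ lies on a chain of $m$ proper
subsets of $[m]$, and only $m$ indices are available. We conclude that
$j(U)=|U|$, which is (i).
\end{proof}

Theorem~\ref{pure} follows from Lemma~\ref{collapse} and the two reductions
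below. In both of them $d\geq m$, and we write $w(U)=\sum_{i\in U}w_i$.

\subsection{Certifying independent sets}

Let $H$ be a graph on $[m]$ with edge set $E$. We may assume that $m\geq5$.
Let $e_H(U)$ be the number of edges inside $U$, and set
$$\Lambda=|E|+2,\qquad w_i=\Lambda(5m^4+\sigma_i),\qquad d=w([m])+|E|.$$
Consider the family with $y_{\{i\}}=w_i$ for all $i$, with $y_{\{i,j\}}=1$ for
$ij\in E$, and with
$$y_{[m]\setminus\{i\}}=d-w([m]\setminus\{i\})-e_H([m]\setminus\{i\})\geq0.$$
All other $y_M$ are zero. Every set in this family has size $d$, and
$s(U)=w(U)+e_H(U)$ for $|U|\leq m-2$. For $|U|=k\leq m-2$ this value lies between
$5km^4\Lambda$ and $(5k+4)m^4\Lambda+|E|$. The profile $\cS^H$ of the family is
therefore separated.

Our procedure guesses a separated profile $\cS$ with the same $m$ and $d$. It
aborts unless $\cS_k=\cS^H_k$ for $k\leq2$ and
\begin{equation}\label{sums}
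\sum_{s\in\cS_k}s=\binom{m-1}{k-1}w([m])+\binom{m-2}{k-2}|E|
\qquad(2\leq k\leq m-2).
\end{equation}
The right-hand side is the sum of $w(U)+e_H(U)$ over $|U|=k$. The procedure then
outputs the word $\Phi_\cS$ and an integer $I$. This integer is the number of
multiples of $\Lambda$ in $\cS_0,\ldots,\cS_{m-2}$, counted with multiplicity,
plus the number of independent sets of size at least $m-1$, which is found by
inspection. For the guess $\cS=\cS^H$ the tests succeed, $\Phi_\cS$ is the face
polynomial of a pure complex, and $I=\Ind(H)$.

Conversely, suppose that the tests succeed and that $\Phi_\cS$ satisfies (ii) or
(iii) in Lemma~\ref{profile}. Take a family with profile $\cS$.
From $\cS_0$ and $\cS_1$ we get $y_\emptyset=0$ and, after renumbering,
$y_{\{i\}}=w_i$. Equation~(\ref{sums}) for $k=2$ gives
$\sum_{i<j}y_{\{i,j\}}=|E|<\Lambda$. The elements of $\cS_2$ are the numbers
$w_i+w_j+y_{\{i,j\}}$, and the $w_i+w_j$ are distinct multiples of $\Lambda$.
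Hence $y_{\{i,j\}}$ is 1 for $ij\in E$ and 0 otherwise.
By~(\ref{venn}) we now have $s(U)\geq w(U)+e_H(U)$, and~(\ref{sums}) forces
equality for $|U|\leq m-2$. Thus $\cS=\cS^H$ and $I=\Ind(H)$. Both languages in
Theorem~\ref{pure} therefore certify independent sets.

\subsection{$\NP$-hardness}

We reduce from bin packing, which is $\NP$-complete even when its numbers are
written in unary~\cite{GJ}. The question is whether items of positive sizes
$a_1,\ldots,a_n$ fit into $b$ bins of capacity $B$. We may assume that
$m=n+b\geq5$. The indices $i\leq n$ will stand for items and the others for
bins. Let
$$\Lambda=2+\sum_ia_i,\qquad W=(m+2)\Lambda.$$
Put $w_i=W+\Lambda$ for $i\leq n$ and $w_i=W$ for $i>n$, and let
$d=w([m])-W+B$.

For $k\leq m-3$, let $\cS_k$ be the multiset of the $w(U)$ with $|U|=k$. It
contains $kW+t\Lambda$ with multiplicity $\binom nt\binom b{k-t}$.
Define $\cS_{m-2}$ in the same way, but then choose $n$ of the $nb$ entries
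equal to $w([m])-2W-\Lambda$ and increase them by $a_1,\ldots,a_n$ respectively.
Let $\cS_{m-1}$ consist of $m$ copies of $d$. For $k\leq m-2$ the elements of
$\cS_k$ lie between $kW$ and $kW+(m+1)\Lambda$, and $d\geq(m-1)W$. So $\cS$ is a
separated profile. By Lemma~\ref{profile}, it suffices to show that $\cS$ is the
profile of a family if and only if the items can be packed.

Given a packing, take $y_{\{i\}}=w_i$, and take $y_{[m]\setminus\{i,j\}}=a_i$
when item $i$ is in the bin of index $j$. Let $y_{[m]\setminus\{i\}}$ be
$B+\Lambda-a_i$ for an item, and the unused capacity for a bin. With all other
$y_M$ equal to zero, this family has profile $\cS$.

Conversely, take a family with profile $\cS$. As before, we have
$y_\emptyset=0$ and we may assume that $y_{\{i\}}=w_i$. Then $s(U)\geq w(U)$, and
comparing sums gives equality for $|U|\leq m-3$. So $y_M=0$ for
$2\leq|M|\leq m-3$. Write $t_{ij}=y_{[m]\setminus\{i,j\}}$. The elements of
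$\cS_{m-2}$ are the numbers $w([m])-w_i-w_j+t_{ij}$, whence
$\sum_{i<j}t_{ij}=\sum_ia_i<\Lambda$. Look at quotients and remainders modulo
$\Lambda$: the nonzero $t_{ij}$ are $a_1,\ldots,a_n$ in some order, and each of
them belongs to a pair $i\leq n<j$. For $j>n$ we have
$$d=s([m]\setminus\{j\})\geq w([m])-W+\sum_{i\leq n}t_{ij},$$
that is, $\sum_{i\leq n}t_{ij}\leq B$. This is a packing, and
Theorem~\ref{pure} is proved.

\section{Hardness result for chromatic polynomials}\label{chromsec}

\begin{theorem}\label{main}
Deciding whether a polynomial is the chromatic polynomial of a graph is in
$\NP^{\sharpp}$. For every $k\geq1$, this problem is in $\Sigma_k^p$ if and only
if $\NP^{\sharpp}=\Sigma_k^p$. In particular, it is not in $\PH$ unless $\PH$
collapses.
\end{theorem}

The proof goes through a uniqueness theorem for certain subdivided graphs.
Let $H$ be a bipartite graph with parts $V_1,V_2$ and edges numbered
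$1,\ldots,c$. We assume that $H$ has no isolated vertex and that it has two
disjoint edges. This loses no generality, because an isolated vertex multiplies
$\Ind(H)$ by 2 and an isolated edge multiplies it by 3. We write $E(v)$ for the
set of edges of $H$ at a vertex $v$.

Let $G_0$ be obtained from $H$ by adding a vertex $a$ adjacent to all of $V_1$, a
vertex $b$ adjacent to all of $V_2$, and the edge $ab$. With $\sigma_i$ as
in~(\ref{sidon}) for $m=c$, we set
$$N=4c+1,\qquad p=N+1,\qquad \Lambda=2Npc,\qquad D=4c^3\Lambda,$$
$$L=10cD+N+4,\qquad \ell_i=L+\Lambda\sigma_i,\qquad \tau=2(L+D).$$
Each $\ell_i$ is \emph{odd}, is congruent to 4 modulo $N$, and satisfies
$L<\ell_i\leq L+D$.

The graph $G$ is obtained from $G_0$ by replacing $ab$ with a path of $p$ edges,
and edge $i$ of $H$ with a path of $\ell_i-p-2$ edges. These last paths are the
tags. The $i$-th of them, the path from $a$ to $b$ and two further edges form a
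cycle of length $\ell_i$. These $c$ cycles are a basis of the cycle space of
$G$, and they cover $G$. Since they all contain the path from $a$ to $b$, the
graph $G$ is 2-connected. The number of edges common to cycles $i$ and $j$ is
\begin{equation}\label{overlap}
o_{ij}=\begin{cases}p+1&\text{if edges $i$ and $j$ of $H$ have a common end,}\\
p&\text{otherwise.}\end{cases}
\end{equation}
Let $n$ and $e$ be the numbers of vertices and edges of $G$. They are polynomial
in $c$.

\begin{theorem}\label{rigid}
Let $G'$ be a connected bridgeless graph with $n$ vertices and $e$ edges. If
$Q_{G'}\equiv Q_G \pmod{z^\tau}$, then $G'$ and $G$ have isomorphic cycle
matroids. In particular, $P(G';q)=P(G;q)$.
\end{theorem}

To deduce Theorem~\ref{main} we need two lemmas. The first shows that the
coefficients of $Q_G$ below degree $\tau$ are easy to compute, and the second
that $Q_G$ as a whole is hard. Given cycles $C_1,\ldots,C_c$, we call an edge of
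$C_i$ \emph{private} if it lies on no other $C_j$. We also define
$$\theta(s,0)=z^{s-2},\qquad
\theta(s,o)=-z^{s-2o-1}+z^{s-o-2}+z^{s-o-1}\quad(o\geq1).$$

\begin{lemma}\label{expansion}
Suppose that the cycle space of a graph $G'$ has a basis of cycles
$C_1,\ldots,C_c$ of lengths $\ell_1,\ldots,\ell_c$, each with at least $L-pc$
private edges. Then
\begin{equation}\label{low}
Q_{G'}\equiv1-\sum_iz^{\ell_i-1}
+\sum_{i<j}\theta\big(\ell_i+\ell_j,\,|C_i\cap C_j|\big)\pmod{z^\tau}.
\end{equation}
This applies in particular to $G$.
\end{lemma}
\begin{proof}
Let $Y$ be bridgeless, so that $Y$ is the union of its cycles. Let $S$ be the
set of those $i$ for which $Y$ contains a private edge of $C_i$. A sum of basis
cycles contains all the private edges of its summands and no other private edge.
Hence the cycle space of $Y$ lies in the span of the $C_i$ with $i\in S$, and
$Y$ contains all the private edges of these cycles.

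If $|S|\geq3$, then $r(Y)\geq3(L-pc)-c\geq\tau$, and $Y$ does not contribute
modulo $z^\tau$. If $S=\emptyset$ then $Y=\emptyset$, and if $S=\{i\}$ then
$Y=C_i$.

If $S=\{i,j\}$, then $Y$ is either $C_i\cup C_j$, which has $\nu(Y)=2$, or the
symmetric difference $C_i\triangle C_j$. Put $s=\ell_i+\ell_j$ and
$o=|C_i\cap C_j|$. For $o=0$ the two sets coincide and contribute $z^{s-2}$.
For $o\geq1$ the union is a theta with $s-o$ edges, which contributes
$z^{s-o-2}(1+z)$. The symmetric difference is the third cycle of this theta, and
contributes $-z^{s-2o-1}$.
\end{proof}

\begin{lemma}\label{extract}
The remainder of $Q_G$ modulo $z^N-1$ is $Q_{G_0}$, and
$P(G_0;3)=6\,\Ind(H)$.
\end{lemma}
\begin{proof}
The bridgeless subgraphs of $G$ are the subdivisions of those of $G_0$, and they
have the same flow polynomials. Each edge of $G_0$ has been replaced by a path
whose length is 1 modulo $N$. Each term of~(\ref{defQ}) is therefore multiplied
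by a power of $z^N$ when we pass from $G_0$ to $G$. The first claim follows,
since $\deg Q_{G_0}\leq|E(G_0)|\leq3c+1<N$.

There are six ways to colour $a$ and $b$ with three colours. Once they are
coloured, a proper colouring of $G_0$ is determined by the set of vertices that
receive the third colour, and this can be any independent set of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
To test a polynomial of degree $n$, guess a graph with $n$ vertices and count
its $q$-colourings for $q=0,\ldots,n$ with the oracle. This gives membership in
$\NP^{\sharpp}$, and the ``if'' direction. By Lemma~\ref{collapse}, it remains to
show that the set of chromatic polynomials certifies independent sets.

On input $H$, construct $G$ and guess a polynomial $\Pi(q)=q^n-eq^{n-1}+\cdots$
whose coefficients are integers of absolute value at most $2^e$. Compute
$$Q(z)=(-z)^e\,(1-1/z)^{e-n}\,\Pi(1-1/z),$$
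which is a polynomial since $e\geq n$. Abort if $\Pi$ is divisible by $q^2$ or
by $(q-1)^2$. Abort also if $Q\not\equiv Q_G\pmod{z^\tau}$, a condition that can
be tested using~(\ref{overlap}) and~(\ref{low}). Otherwise output $\Pi$, together
with the number obtained from $Q$ as in Lemma~\ref{extract}.

For the guess $\Pi=P(G;q)$ we have $Q=Q_G$ by Lemma~\ref{nagle}. The tests
succeed because $G$ is 2-connected, and the output number is $\Ind(H)$.
Conversely, suppose that $\Pi=P(G';q)$ passes the tests. Then $G'$ has $n$
vertices and $e$ edges, it is connected, and it has a single block and hence no
bridge. Moreover $Q=Q_{G'}$. By Theorem~\ref{rigid} we have $\Pi=P(G;q)$, so the
output number is again $\Ind(H)$.
\end{proof}

\subsection{Proof of Theorem~\ref{rigid}}

The cycle space of $G'$ has dimension $e-n+1=c$. We will use the fact that a
nonempty bridgeless set of edges which is not a cycle contains a theta or two
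edge-disjoint cycles. Let us call a cycle of $G'$ \emph{short} if its length is
at most $L+D$.

\begin{lemma}\label{short}
The graph $G'$ has exactly $c$ short cycles $C_1,\ldots,C_c$, and their lengths
are $\ell_1,\ldots,\ell_c$. Every other cycle has length greater than $2L-3p$.
\end{lemma}
\begin{proof}
Let $g$ be the girth of $G'$. A cycle of length $g$ has no chord, so any larger
set of edges containing it has rank at least $g$. A longer cycle also has rank
at least $g$. The lowest nonconstant term of $Q_{G'}$ thus comes from the cycles
of length $g$ alone, and it has degree $g-1$. Comparing with $Q_G$ gives
$g=\ell_1>L$.

A theta has at least $3g/2$ edges, and two edge-disjoint cycles have at least
$2g$. Hence a nonempty bridgeless set $Y$ other than a cycle has
$r(Y)\geq3g/2-c>L+D$. It follows that, for $1\leq j<L+D$, the coefficient of
$z^j$ in $Q_{G'}$ is minus the number of cycles of length $j+1$. By
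Lemma~\ref{expansion} applied to $G$, this proves the first claim.

Let $\ell$ be the least length of a cycle that is not short, and suppose that
$\ell\leq2L-3p$. By~(\ref{overlap}) and~(\ref{low}), the coefficient of
$z^{\ell-1}$ in $Q_G$ is zero. The contribution of the cycles of length $\ell$ to
$Q_{G'}$ must then be cancelled, so there is a nonempty bridgeless set $Y$,
other than a cycle, with $r(Y)\leq\ell-1$.

This set cannot contain two edge-disjoint cycles, since it would then have rank
at least $2g-c>\ell$. So it contains a theta. The lengths of the three cycles of
a theta have an even sum, whereas short cycles have odd length. One of the
three cycles, say $C$, is therefore not short. Let $t$ be the number of interior
vertices of the path of the theta that is not on $C$. Then
$$\ell-1\geq r(Y)\geq|C|-1+t\geq\ell-1+t,$$
so $|C|=\ell$ and $t=0$. The other two cycles of the theta then have total length
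$\ell+2<2g$, a contradiction.
\end{proof}

Define the \emph{type} of an edge $\epsilon$ of $G'$ as the set of those $i$ for
which $\epsilon\in C_i$, and let $t_\epsilon$ be its cardinality. Types are
defined in the same way in $G$. There we have $p$ edges of type $[c]$ and one
edge of type $E(v)$ for each vertex $v$ of $H$ of degree at least 2, and all the
other edges are private. Our goal is to find the same types in $G'$.

\begin{lemma}\label{pairs}
The cycles $C_1,\ldots,C_c$ form a basis of the cycle space of $G'$, and each of
them has a private edge. We have $|C_i\cap C_j|=o_{ij}$ for all $i\neq j$, and
some edge lies on all the $C_i$.
\end{lemma}
\begin{proof}
For $i\neq j$, the set $C_i\triangle C_j$ is a nonempty union of edge-disjoint
cycles, and its size $\ell_i+\ell_j-2|C_i\cap C_j|$ is even. It is therefore not
a single short cycle, and by Lemma~\ref{short} it has more than $2L-3p$ edges.
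This gives $|C_i\cap C_j|<2D$. Since $L>2cD$, each $C_i$ has a private edge. The
$C_i$ are thus linearly independent, and form a basis.

As $G'$ is bridgeless, every edge lies on some $C_i$. So
$\sum_\epsilon(t_\epsilon-1)$ is equal to $\sum_i\ell_i-e$, and has the same
value as in $G$:
\begin{equation}\label{excess}
\sum_\epsilon(t_\epsilon-1)=p(c-1)+\sum_{v\in V(H)}\big(|E(v)|-1\big)<pc.
\end{equation}
In particular, fewer than $pc$ edges are not private. Hence
$|C_i\cap C_j|<pc$, and Lemma~\ref{expansion} applies to $G'$.

Let us compare the expansions~(\ref{low}) of $G'$ and $G$. The exponents that come
from a pair $\{i,j\}$ lie in the interval $[\ell_i+\ell_j-2pc,\ \ell_i+\ell_j-1]$.
These intervals are below $\tau$. They are pairwise disjoint, because the sums
$\ell_i+\ell_j$ differ from each other by at least $\Lambda>2pc$. Therefore
$$\theta(\ell_i+\ell_j,|C_i\cap C_j|)=\theta(\ell_i+\ell_j,o_{ij}).$$
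We have $\theta(s,0)=\theta(s,1)=z^{s-2}$, while for $o\geq2$ the lowest term of
$\theta(s,o)$ is $-z^{s-2o-1}$. Since $o_{ij}\geq2$, it follows that
$|C_i\cap C_j|=o_{ij}$.

Finally, suppose that $t_\epsilon\leq c-1$ for every edge. Then
$$p\binom c2\leq\sum_{i<j}o_{ij}=\sum_\epsilon\binom{t_\epsilon}2
\leq\frac{c-1}2\sum_\epsilon(t_\epsilon-1),$$
which contradicts~(\ref{excess}).
\end{proof}

The end of the proof uses the following observation twice.
\begin{itemize}
\item[$(*)$] If every pair of elements of a set is related by at least one of
two equivalence relations, then one of these relations has a single class.
\end{itemize}
Indeed, if the first relation has several classes, the pairs that it does not
relate form a connected graph.

Delete one private edge from each $C_i$. What remains has $n-1$ edges and no
cycle, so it is a spanning tree, and $C_i$ becomes a path $T_i$ in this tree.
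By Lemma~\ref{pairs}, the edges common to all the $T_i$ form a nonempty path
$K$. Let $a'$ and $b'$ be its ends. Each $T_i$ consists of $K$, a path $A_i$
starting at $a'$ and a path $B_i$ starting at $b'$, where $A_i$ and $B_i$ may be
empty. The paths $A_i$ and $B_j$ lie on opposite sides of $K$, so
\begin{equation}\label{split}
o_{ij}=|K|+|A_i\cap A_j|+|B_i\cap B_j|.
\end{equation}

Write $i\sim_Aj$ if $i=j$ or if $A_i$ and $A_j$ have a common edge. In a tree
this means that they have the same first edge, so $\sim_A$ is an equivalence
relation on $[c]$. Define $\sim_B$ likewise. By the choice of $K$, neither
relation has a single class. By $(*)$ some pair $i,j$ is related by neither, and
for this pair $|K|=o_{ij}\geq p$. On the other hand, $H$ has two disjoint edges,
for which~(\ref{split}) gives $|K|\leq p$. Hence $|K|=p$.

Equations~(\ref{overlap}) and~(\ref{split}) now show that
$|A_i\cap A_j|+|B_i\cap B_j|$ is 1 if edges $i$ and $j$ of $H$ have a common end,
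and 0 otherwise. So an edge outside $K$ that is not private must be the first
edge of some $A_i$ or $B_i$. Such edges correspond one-to-one to the classes of
size at least 2 of the two relations, and the type of an edge is the
corresponding class.

The members of a class are pairwise adjacent edges of the bipartite graph $H$,
so each class is contained in some $E(v)$. Let $v$ have degree at least 2. Every
pair in $E(v)$ is related by exactly one of $\sim_A$ and $\sim_B$. By $(*)$, one
of the relations has $E(v)$ as a class, and the other relates no two elements of
$E(v)$. Thus $G'$ has $p$ edges of type $[c]$, one edge of type $E(v)$ for each
$v$ of degree at least 2, and no other edge that is not private.

The cycles have the same lengths in $G'$ as in $G$, so the numbers of private
edges agree too. There is then a type-preserving bijection between the edges of
$G'$ and those of $G$. It maps a basis of the cycle space of $G'$ to a basis of
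the cycle space of $G$, and is therefore an isomorphism of cycle matroids.
This gives $Q_{G'}=Q_G$, and Theorem~\ref{rigid} follows from Lemma~\ref{nagle}.

\medskip

The same construction applies to the Tutte polynomial $\mathcal T_G(x,y)$. Here
we allow loops and multiple edges.

\begin{corollary}
For every $k\geq1$, the set of Tutte polynomials of graphs is in $\Sigma_k^p$ if
and only if $\NP^{\sharpp}=\Sigma_k^p$.
\end{corollary}
\begin{proof}
Gluing two components at a vertex does not change the Tutte polynomial, so we
need only consider connected graphs. The number of edges of a graph is the sum
of the degrees of its Tutte polynomial in $x$ and in $y$. Membership in
$\NP^{\sharpp}$ follows as before.

For the other direction, guess a polynomial $\mathcal T$ of degree at most $e$ in
each variable, with coefficients between 0 and $2^e$. Apply the tests of the
proof of Theorem~\ref{main} to $\Pi(q)=(-1)^{n-1}q\,\mathcal T(1-q,0)$, including
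the condition $\Pi=q^n-eq^{n-1}+\cdots$. Output $\mathcal T$ in place of $\Pi$.
The guess $\mathcal T=\mathcal T_G$ succeeds, since it gives $\Pi=P(G;q)$.
If $\mathcal T$ is the Tutte polynomial of a connected graph, then $\Pi$ or
$-\Pi$ is the chromatic polynomial of that graph. When the tests succeed, $\Pi$
is monic, so it is the chromatic polynomial of a simple graph, and the output
number is $\Ind(H)$. We conclude by Lemma~\ref{collapse}.
\end{proof}

\end{document}
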